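# The strong comparison principle for the subelliptic p-Laplacian at critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capogna and Zhou proved the strong comparison principle for the $p$-Laplacian of a Hörmander system when one solution is $C^1$ and the other is $C^2$ with nonvanishing horizontal gradient. We extend it to weak solutions and to large classes of contact points where both horizontal gradients vanish. We then show that some nondegeneracy is necessary, even for $p$-harmonic functions. For every $p\ne2$, both the strong comparison principle and unique continuation fail for the standard $p$-Laplacian on the Carnot group $\mathbb H^1\times\mathbb R$.

## 1. Introduction

Let $X=(X_1,\dots,X_m)$ be smooth vector fields satisfying Hörmander's condition on a connected open set $\Omega\subset\mathbb R^n$, and let $1<p<\infty$. Write $W^{1,p}_X$ for the space of $u\in L^p$ with $Xu\in L^p$, and $B(x,\rho)$ for Carnot–Carathéodory balls. We consider
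$$\mathcal Lu=\sum_jX_j^*A_j(x,Xu),$$
where $A$ is a Carathéodory function, $A(\cdot,0)$ is locally bounded, and for some $\kappa\ge0$ and $\Lambda\ge1$,
$$
\begin{aligned}
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')&\ge\Lambda^{-1}(\kappa+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|A(x,\xi)-A(x,\xi')|&\le\Lambda(\kappa+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.
\end{aligned}\tag{1.1}
$$
The model is $\mathcal A(\xi)=|\xi|^{p-2}\xi$, for which $\mathcal L=-\Delta_p$. Weak solutions of $\Delta_pu=0$ are called $p$-harmonic, and they are continuous [5]. The *strong comparison principle* says that two solutions $u_1\ge u_2$ which agree at one point agree everywhere.

### Known results

For sums of squares ($p=2$), Bony [4] proved the principle. He also proved unique continuation from open sets when the fields are analytic.

For $p\neq2$, Capogna and Zhou [6], extending Tolksdorf [17], proved the principle for $\mathcal Lu=f(x,u)$. They assume $A=A(\xi)$, $f$ nonincreasing and Lipschitz in $u$, and
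$$u_1\in C^1,\qquad u_2\in C^2,\qquad |Xu_2|\ge\delta>0.$$
Cheng, Chiu, Hwang and Yang [7] treat smooth solutions at noncritical points, and isolated singular points for mean curvature operators. They list the general singular case as open. Bardi and Goffi [3] extend Bony's method to viscosity solutions of fully nonlinear equations.

More is known at critical points in Euclidean space. Manfredi [14] proved the principle for planar $p$-harmonic functions. Damascelli and Sciunzi [9] proved it for $-\Delta_pu=f(u)>0$ when $p>\frac{2n+2}{n+2}$. Le [13] recently reached $p>\frac32$ by means of a Morrey condition on $(|\nabla u_1|+|\nabla u_2|)^{p-2}$. Counterexamples are known for equations with lower-order terms [8].

For $p$-harmonic functions in $\mathbb R^n$, $n\geq 3$, both strong comparison and unique continuation are open; see [19, 15]. Bahouri's subelliptic counterexamples to unique continuation [1] concern linear equations with a potential.

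### New results

Put $G=\kappa+|Xu_1|+|Xu_2|$.

**Theorem 1.** *Let $u_1\ge u_2$ be continuous functions in $W^{1,p}_{X,\mathrm{loc}}(\Omega)$. Suppose that every point $x_0$ with $u_1(x_0)=u_2(x_0)$ has a neighbourhood in which*
$$\mathcal Lu_1-\mathcal Lu_2\ge-L(u_1-u_2)\quad\text{weakly}\tag{1.2}$$
*for some constant $L\ge0$, and in which one of the following holds.*

**(a)** *The function $\min(|Xu_1|,|Xu_2|)$ is bounded, and there are $C$ and $\lambda<2$ such that every ball $B=B(x,\rho)$ in the neighbourhood satisfies*
$$\int_{B\cap\{u_1>u_2\}}G^{-|p-2|}\le C\rho^{-\lambda}|B|.$$

**(b)** *For $u=u_1$ or $u=u_2$, the gradient $Xu$ is $C^1$ and $X_jX_iu(x_0)\ne0$ for some $i,j$. In addition, $p<4$ or $L=0$.*

*Then either $u_1\equiv u_2$ or $u_1>u_2$ in $\Omega$.*

This contains the theorem of [6]. The structure conditions there give (1.1) by integration along segments, the Lipschitz condition on $f$ gives (1.2), and $|Xu_2|\ge\delta$ gives (a). The Euclidean regularity assumptions and the monotonicity of $f$ are not needed.

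Part (a) also extends Le's criterion for strong comparison to all Hörmander systems, to degenerate weights when $p>2$, and to pairs in which one gradient is unbounded. Part (b) allows critical hypersurfaces. For fields of step two and $u_2\in C^2$, with $p<4$ or $L=0$, it now suffices that the *Euclidean* gradient of $u_2$ does not vanish. Thus characteristic points are allowed.

**The threshold $p<4$ is sharp.** On the Heisenberg group $\mathbb H^1$ take $X_1=\partial_x$ and $X_2=\partial_y+x\partial_z$. For $p\ge4$, both $u_2=z$ and $u_1=z+x^2$ solve
$$-\Delta_pu=-2(p-1)5^{(p-2)/2}|x|^{p-4}(u-z).$$
They touch on $\{x=0\}$, although $X_1X_2u_2=1$.

Our second result shows that the principle without any nondegeneracy hypothesis is false for the model equation itself. Realize $\mathbb H^1\times\mathbb R$ as $\mathbb R^4$ with coordinates $(x,y,z,t)$ and
$$X_1=\partial_x,\qquad X_2=\partial_y+x\partial_z,\qquad X_3=\partial_t .$$
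Let $D=(-1,1)\times(0,1)\times(0,1)\times(1,2)$.

**Theorem 2.** *Let $1<p<\infty$, $p\ne2$. There are $\sigma_0>0$ and pairwise distinct bounded $p$-harmonic functions $u_\sigma\in W^{1,p}_X(D)$, $0\le\sigma\le\sigma_0$, such that*
$$u_\sigma\le u_{\sigma'}\ \text{ in }D\ \text{ for }\sigma\le\sigma',\qquad u_\sigma=0\ \text{ in }D\cap\{x\le0\}\ \text{ for all }\sigma .$$
*In particular, the strong comparison principle and unique continuation from open sets both fail for $\Delta_p$ on $\mathbb H^1\times\mathbb R$.*

Together with Bony's theorems, this shows that on this group each property holds exactly when $p=2$. To our knowledge, these are the first counterexamples to either property for the $p$-Laplace equation on a Carnot group. We do not settle the cases of $\mathbb R^n$ or $\mathbb H^n$.

## 2. Preliminaries

We use the standard truncation calculus in $W^{1,p}_X$. In particular, $Xu=0$ a.e. on each level set of $u$. Also, if $0\le f\le g$, $f\in W^{1,p}_X$, and $g$ lies in the closure of $C_c^\infty$, then so does $f$.

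Write $\langle f\rangle_B$ for the average of $f$ over $B$. The following facts hold locally, for small balls $B=B(x,\rho)$.

* Lebesgue measure is doubling, and $|B|\ge c\rho^Q$ for some $Q$ [16].
* The Poincaré inequality $\langle|\phi-\langle\phi\rangle_B|\rangle_B\le C\rho\langle|X\phi|\rangle_B$ holds [12].
* For each $s>1$ there is $\chi>1$ such that $\|\phi\|_{s\chi}\le C\|X\phi\|_s$ for $\phi$ compactly supported in $B$ [5].

We also use De Giorgi's iteration lemma: for $b>1$ and $\epsilon>0$,
$$N_{j+1}\le \Gamma b^jN_j^{1+\epsilon},\quad N_0\le\Gamma^{-1/\epsilon}b^{-1/\epsilon^2}\quad\Longrightarrow\quad N_j\to0.\tag{2.1}$$

Throughout, $q=\min(p,2)$ and $r=\max(p,2)$. Given a function $a\ge0$, set
$$H(\tau)=(a+\tau)^{p-2}\tau^2,\qquad H(0)=0 .$$
Since $q\le\tau H'/H\le r$, the ratio $H(\tau)/\tau^q$ is nondecreasing and $H(\tau)/\tau^r$ is nonincreasing.

We will meet functions $w$ and vector fields $F$ satisfying
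$$F\cdot Xw\ge K^{-1}H(|Xw|),\qquad |F|\le K\,H(|Xw|)/|Xw|,\tag{2.2}$$
with $F=0$ where $Xw=0$. Let $0\le\eta\le1$ be Lipschitz. At points where $Xg=\pm Xw$,
$$\pm F\cdot X(\eta^rg)\ge c\,\eta^rH(|Xw|)-C\,H(|g||X\eta|),\tag{2.3}$$
with $c,C$ depending only on $p,K$.

To see this, put $\tau=|Xw|$ and $s=|g||X\eta|$, and fix a small $\delta>0$. If $s\le\delta\eta\tau$, then $\eta^{r-1}sH(\tau)/\tau\le\delta\eta^rH(\tau)$, which can be absorbed. Otherwise, where $\eta>0$,
$$\eta^{r-1}sH(\tau)/\tau\le\delta\eta^rH\big(s/(\delta\eta)\big)\le\delta^{1-r}H(s).$$

## 3. Proof of Theorem 1

As in [9, 13], we treat the size of the gradients as a weight. Let $w=u_1-u_2$ and $F=A(x,Xu_1)-A(x,Xu_2)$. Fix $x_0$ with $w(x_0)=0$. By connectedness, it suffices to show that $w$ vanishes near $x_0$. We work in a small neighbourhood of $x_0$.

We will choose a bounded function $a$ with
$$\kappa+\min(|Xu_1|,|Xu_2|)\le a\le G .$$
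Then $G/2\le a+|Xw|\le2G$, so (1.1) gives (2.2). For $0<h\le1$ put
$$\omega=(a+h)^{p-2},\qquad\nu=\omega+L,\qquad P_\ell=\{0<w<\ell\}.$$
We also write $\omega$ and $\nu$ for the corresponding measures. In both cases below, $\sup_h\nu$ will be integrable on $\{w>0\}$ near $x_0$. Hence $\nu(P_h)\to0$ there as $h\to0$. All constants in this section are independent of $h$.

Test (1.2) with $\eta^r(\ell-w)_+$, where $\ell\le h$ and $\eta$ is a cutoff. Since $F=0$ a.e. on $\{w=0\}$, only $P_\ell$ contributes. By (2.3) and $H(h)=h^2\omega$,
$$\int_{P_\ell}\eta^rH(|Xw|)\le C(1+\|X\eta\|_\infty)^r\,h^2\,\nu(P_\ell\cap\operatorname{spt}\eta).\tag{3.1}$$
The monotonicity of $H(\tau)/\tau^q$ also gives
$$\omega\tau^q\le h^{-2}H(h\tau)+\omega\qquad(\tau\ge0).\tag{3.2}$$

Given a neighbourhood $U$ of $x_0$, let $P=U\cap\{w>0\}$. Call $\phi$ *admissible* if $\phi\in W^{1,p}_X\cap C_c(U)$ and $0\le\phi\le1$. Set
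$$\mathcal I(\phi)=\int_{P\cap\{\phi>0\}}\big(h^{-2}H(h|X\phi|)+\nu\big).$$

**Lemma 3.** *Suppose there are $U$, $C$ and $\epsilon>0$ such that*
$$\nu(P\cap\{\phi=1\})\le C\,\mathcal I(\phi)^{1+\epsilon}\tag{3.3}$$
*for all $h\in(0,1]$ and all admissible $\phi$. Then $w$ vanishes near $x_0$.*

*Proof.* Let $O_j\Subset U$ be the Euclidean balls about $x_0$ of radii $R(1+2^{-j})$. Take cutoffs $\eta_j\in C_c^\infty(O_j)$ equal to $1$ on $O_{j+1}$, with $|X\eta_j|\le C2^j$. Put
$$\ell_j=\tfrac h2(1+2^{-j}),\qquad N_j=\nu(P_{\ell_j}\cap O_j),\qquad \phi_j=\eta_j^r\min\Big\{1,\frac{(\ell_j-w)_+}{\ell_j-\ell_{j+1}}\Big\}.$$
Then $h|X\phi_j|\le C2^j(\eta_j^r|Xw|+h)$, so (3.1) gives $\mathcal I(\phi_j)\le C4^{rj}N_j$. By (3.3), $N_{j+1}\le Cb^jN_j^{1+\epsilon}$ for some $b>1$.

For small $h$, the number $N_0$ is small enough for (2.1). The open set $\{0<w<h/2\}\cap\{|x-x_0|<R\}$ then has measure zero, so it is empty. Since $w$ is continuous and $w(x_0)=0$, it vanishes on $\{|x-x_0|<R\}$. ∎

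### Case (a)

Take $a=\min(G,M)$, where $M\ge1$ bounds $\kappa+\min(|Xu_1|,|Xu_2|)$. We may assume that $\lambda>0$ and that all radii are at most $1$. Then $a$ satisfies the same integral bound as $G$. Fix a small ball $B_*=B(x_0,10R)$.

Let $f_h=\min(w/h,1)$. By (3.1) and (3.2), $\int_{B_*}\omega|Xf_h|^q\to0$ as $h\to0$. The function $\omega^{-1/(q-1)}$ is bounded if $p<2$, and is at most $a^{2-p}$ if $p\ge2$. Hölder's inequality on $B_*\cap\{w>0\}$ therefore gives $\int_{B_*}|Xf_h|\to0$.

Since $f_h\to\mathbf 1_{\{w>0\}}$, the Poincaré inequality shows that either $w\equiv0$ or $w>0$ a.e. in $B_*$. In the first case we are done. In the second case we verify (3.3).

Choose $U\subset B(x_0,R)$ so small that $|U|\le\frac12|B(x,R)|$ for all $x\in U$. Fix $\gamma\in(\lambda/2,1)$. Let $\phi$ be admissible and $\phi(x)=1$. With $\rho_j=2^{-j}R$, telescoping the Poincaré inequality gives
$$\tfrac12\le C\sum_{j\geq0}\rho_j\langle|X\phi|\rangle_{B(x,\rho_j)} .$$
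Since $\sum_j\rho_j^{1-\gamma}<\infty$, some ball $B=B(x,\rho)$ with $\rho\le R$ satisfies
$$\langle|X\phi|\rangle_B\ge2T,\qquad T=c\rho^{-\gamma}.$$
Put $e=h^{-2}H(h|X\phi|)=(a+h|X\phi|)^{p-2}|X\phi|^2$.

If $p\ge2$, then $\nu\le C$. Also $e\ge a^{p-2}|X\phi|^2$, so Cauchy–Schwarz gives $\langle e\rangle_B\ge cT^2\rho^\lambda$.

If $p<2$, then $e\ge(M+hT)^{p-2}T|X\phi|$ wherever $|X\phi|\ge T$. Hence
$$\langle e\rangle_B\ge c\min(T^2,h^{p-2}T^p),\qquad\text{while}\qquad 1+\langle\nu\rangle_{5B}\le C\min(\rho^{-\lambda},h^{p-2}).$$

In both cases, with $\beta=\min(2\gamma-\lambda,p\gamma)>0$,
$$|B|+\nu(5B)\le C\rho^\beta\int_Be .$$
In particular $\rho^Q\le C\int_Be$, and therefore $\nu(5B)\le C(\int_Be)^{1+\beta/Q}$. By Vitali's covering lemma, there are disjoint balls of this kind whose fivefold enlargements cover $\{\phi=1\}$. Summing gives (3.3).

### Case (b)

If $\kappa+|Xu(x_0)|>0$, then (a) applies. So assume $\kappa=0$ and $Xu(x_0)=0$, and take $a=|Xu|$, which is Lipschitz.

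Since $X_jX_iu(x_0)\neq0$, we can choose coordinates $(x_1,x')$ in which $X_j=\partial_1$. This changes measures only by bounded factors. In a small cylinder $U$, the zero set of $X_iu$ is a $C^1$ graph $x_1=g(x')$. With $d=x_1-g(x')$, we have $|d|\le1$ and
$$a\ge c|d| .$$
Thus $\sup_h\nu$ is integrable on $U$.

Case (a) applies at every contact point in the connected sets $U_\pm=U\cap\{\pm d>0\}$. Hence $w$ is positive or identically zero on each of them. Put
$$\Sigma=U_+\cap\{\phi=1\},\qquad I=\int_{U_+}\omega(|X\phi|^q+\phi^q).$$
If $U_+\subset P$, then $I\le2\mathcal I(\phi)$ by (3.2). The set $U_-$ is treated in the same way. So (3.3) will follow from $\nu(\Sigma)\le CI^{1+\epsilon}$.

We first show that for some $\delta>0$ and all $0<s\le1$,
$$\nu(\Sigma\cap\{d<s\})\le Cs^\delta I.\tag{3.4}$$
Parametrize each segment $\{x'=\text{const}\}$ of $U_+$ by $d$, and let $I(x')$ be the integral of $\omega|\partial_1\phi|^q$ over it. The function $\phi$ vanishes at the upper end of the segment.

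* If $p\le2$, then $\omega\ge c$, so $\phi^q\le CI(x')$. Since $\nu\le Cd^{p-2}$, (3.4) holds with $\delta=p-1$.
* If $p>2$ and $0<\tau<\tau'$, then $a(\tau)\le a(\tau')+C\tau'\le Ca(\tau')$. Cauchy–Schwarz gives $\omega(\tau)\phi(\tau)^2\le CI(x')$. Hence $\omega(\Sigma\cap\{d<s\})\le CsI$, which is (3.4) when $L=0$.
* If $2<p<4$, choose $\gamma\in(1,2)$ with $\gamma\ge p-2$, so that $\omega\ge cd^\gamma$. If $\phi(\tau)=1$ and $\tau<s$, Cauchy–Schwarz gives $1\le C\tau^{1-\gamma}I(x')$, and so $\tau\le Cs^{2-\gamma}I(x')$. Hence $|\Sigma\cap\{d<s\}|\le Cs^{2-\gamma}I$. With the previous item, this proves (3.4) for every $L$.

On $\{d\ge s/2\}$ we have $\omega\ge cs^{|p-2|}$ and $\nu\le Cs^{-|p-2|}$. Multiply $\phi$ by a cutoff that vanishes for $d\le s/2$ and equals $1$ for $d\ge s$, and apply the Sobolev inequality with exponent $q$. This gives $\nu(\Sigma\cap\{d\ge s\})\le Cs^{-N}I^\chi$ for some $N>0$ and $\chi>1$. Therefore
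$$\nu(\Sigma)\le Cs^\delta I+Cs^{-N}I^\chi .$$
If $0<I\le1$, take $s=I^{(\chi-1)/(N+\delta)}$. If $I>1$, use $\nu(U)\le C$. This proves (3.3), and Theorem 1 follows. ∎

## 4. Proof of Theorem 2

We build an approximate solution $v$ from thin layers accumulating at $\{x=0\}$. Its gradient is alternately zero and relatively large. For $p\neq2$, a small perturbation of $v$ sees one kind of layer as an insulator and the other as a conductor. A perturbation of size $M$ that crosses such a pair of layers is reduced to roughly $M^\theta$, with $\theta>1$. After infinitely many layers it has disappeared.

### 4.1 The effect of the layers

Let $W_0$ be the closure of $C_c^\infty(D)$ in $W^{1,p}_X(D)$. The group has homogeneous dimension $5$, so the Sobolev inequality [11] and Hölder's inequality give
$$\|\varphi\|_{5s/4}\le C\|X\varphi\|_s\qquad(\varphi\in W_0,\ s\in\{p,q\}).\tag{4.1}$$
Let $\psi=(x-\frac12)_+$, and define subsets of $D$ by
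$$D_k=\{x<\tfrac1k\},\qquad \mathcal C_k^\pm=\{1<\pm k^6(x-\tfrac1k)<2\},\qquad \mathcal G_k=\{\tfrac13<k^2(\tfrac1k-x)<\tfrac12\}.$$
For large $k$, the layers $\mathcal C_{k+1}^+$, $\mathcal G_k$, $\mathcal C_k^-$ are disjoint subsets of $D_k\setminus D_{k+1}$. They occur in this order from left to right, that is, as $x$ increases.

**Proposition 4.** *Let $p\ne2$ and $K\ge1$. Let $k_0$ be sufficiently large in terms of $p$ and $K$, and let $0\le\sigma\le e^{-k_0^8}$. Suppose that $w\in\sigma\psi+W_0$, a function $a\ge0$, and vector fields $F,E$ satisfy (2.2) and the following.*

1. *$\int_D(F+E)\cdot X\varphi=0$ for all $\varphi\in W_0$.*
2. *$|w|\le K$ and $\|a\|_p+\|Xw\|_p\le K$.*
3. *$|E|\le e^{-k_0^8/K}$ on $D$, and $|E|\le e^{-k^8/K}$ on $D_k$ for $k\ge k_0$.*
4. *For $k\ge k_0$, we have $a=0$ and $E=0$ on $\mathcal G_k$. On $\mathcal C_k^\pm$ we have $a\le1$, $E=0$, and*
$$a\ge e^{-Kk^6}\ \text{ if }p>2,\qquad\int_{\mathcal C_k^\pm}a^{-(p-1)/2}\le e^{Kk^6}\ \text{ if }p<2 .$$

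*Then $w=0$ a.e. in $D\cap\{x\le0\}$.*

*Proof.* Constants depend only on $p$ and $K$. Put $M_k=\|w\|_{L^{5p/4}(D_k)}$. We prove by induction that $M_k\le e^{-k^7}$ for all $k\ge k_0$, which implies the claim.

If $\eta=\eta(x)$ is Lipschitz and vanishes for $x\ge\frac12$, then $\eta w$ and $\eta(\pm w-\ell)_+$ belong to $W_0$ for every $\ell\ge0$. Indeed, $w$ can be replaced by $w-\sigma\psi$ in these expressions.

**Step 1: an approximate maximum principle.** Suppose that $g\in W_0$, that $Xg=\pm\mathbf 1_{\{g>0\}}Xw$, and that $|E|\le\varepsilon$ on $\{g>0\}$. We claim that
$$\|g\|_{5p/4}\le C\varepsilon^{1/(r-1)}.\tag{4.2}$$
Testing with $g$ gives $\int H(|Xg|)\le C\varepsilon\|Xg\|_p$. On the other hand, $\|Xg\|_p^r\le C\int H(|Xg|)$. This is immediate for $p>2$. For $p<2$ it follows from hypothesis 2 and Hölder's inequality in the form
$$\|Xg\|_p^2\le\big\|a+|Xg|\big\|_p^{2-p}\int H(|Xg|).$$
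Now (4.1) gives (4.2).

Apply this to $g=(\pm w-\sigma)_+$, which lies in $W_0$ because $0\le g\le|w-\sigma\psi|$. We obtain
$$M_{k_0}\le C\sigma+Ce^{-ck_0^8}\le e^{-k_0^7}.$$

**Step 2: the insulating layer.** Fix $k\ge k_0$ and set
$$(I,J)=(\mathcal G_k,\mathcal C_{k+1}^+)\ \text{ if }p>2,\qquad (I,J)=(\mathcal C_k^-,\mathcal G_k)\ \text{ if }p<2 .$$
In both cases $J$ lies to the left of $I$. Let $\eta(x)$ be a cutoff equal to $1$ to the left of $I$ and to $0$ to the right of $I$, with $|\eta'|\le Ck^6$. Test with $\eta^rw$. Since $E=0$ on $I$, (2.3) gives
$$\int_JH(|Xw|)\le Ck^{6r}\int_IH(|w|)+Ce^{-k^8/K}.$$

If $p>2$, then $a=0$ on $I$, so $\int_IH(|w|)\le CM_k^p$. Put $\theta=p/2$.

If $p<2$, let $\delta=\min\{2-p,(p-1)/20\}$. Then $H(\tau)\le a^{-\delta}\tau^{p+\delta}$. We have $10\delta\le(p-1)/2$ and $\frac{10}9(p+\delta)\le\frac{5p}4$. Hölder's inequality with exponents $10$ and $10/9$, together with hypothesis 4, gives $\int_IH(|w|)\le e^{Ck^6}M_k^{p+\delta}$. Put $\theta=1+\delta/p$.

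In both cases $\theta>1$ and
$$\int_JH(|Xw|)\le e^{Ck^6}\big(M_k^{q\theta}+e^{-ck^8}\big).\tag{4.3}$$

**Step 3: the conducting layer.** By hypothesis 4, on $J$ we have
$$H(\tau)\ge e^{-Ck^6}\tau^q\quad(\tau\ge0),\qquad H(\tau)\le C\tau^q\quad(0\le\tau\le K).\tag{4.4}$$
On $J$ the function $w$ agrees with an element of $W_0$. Integrating along the $t$-direction gives $\|w\|_{L^q(J)}\le\|X_3w\|_{L^q(J)}$. Hence (4.3) and (4.4) yield
$$\|w\|_{L^q(J)}\le e^{Ck^6}\big(M_k^\theta+e^{-ck^8}\big).\tag{4.5}$$

**Step 4: a pointwise bound.** Let $J'$ be the middle half of $J$ in the $x$-direction. We claim that
$$|w|\le\ell:=e^{C_1k^6}\|w\|_{L^q(J)}\quad\text{a.e. in }J'\tag{4.6}$$
for a suitable constant $C_1$. We may assume $\ell>0$.

Take layers $J=J_0\supset J_1\supset\cdots$ shrinking to $J'$, and cutoffs $\eta_j(x)$ that vanish outside $J_j$, equal $1$ on $J_{j+1}$, and satisfy $|\eta_j'|\le C2^jk^6$. Put
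$$g_j=\big(\pm w-\ell(1-2^{-j})\big)_+,\qquad N_j=\int_{J_j}g_j^q,\qquad\varphi_j=\eta_j^rg_{j+1}.$$
Test with $\varphi_j$. Since $E=0$ on $J$, (2.3) and (4.4) give
$$\int|X\varphi_j|^q\le e^{Ck^6}2^{rj}N_j .$$
Chebyshev's inequality gives $|\{\varphi_j\ne0\}|\le(2^{j+1}/\ell)^qN_j$. By Hölder's inequality and (4.1),
$$N_{j+1}\le C|\{\varphi_j\ne0\}|^{1/5}\int|X\varphi_j|^q\le e^{Ck^6}\ell^{-q/5}\,b^jN_j^{6/5},$$
where $b=b(p)>1$. Since $N_0=e^{-qC_1k^6}\ell^q$, (2.1) applies when $C_1$ is large. This proves (4.6).

**Step 5: closing the induction.** Let $\eta(x)$ be a cutoff equal to $1$ to the left of $J'$ and to $0$ to the right of $J'$. By (4.6), the function $g=\eta(\pm w-\ell)_+$ vanishes on $J'$. It therefore satisfies the assumptions of Step 1 with $\varepsilon=e^{-k^8/K}$.

Since $D_{k+1}$ lies to the left of $J'$, (4.2) and (4.5) give
$$M_{k+1}\le C\ell+Ce^{-ck^8}\le e^{Ck^6}\big(M_k^\theta+e^{-ck^8}\big).$$
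If $M_k\le e^{-k^7}$, the right side is at most $e^{-(k+1)^7}$, because $\theta>1$ and $k_0$ is large. ∎

### 4.2 A solution concentrated near a hyperplane

To apply Proposition 4 we need solutions that decay much faster across a layer than along it. Let $Y=(\partial_x,\,x\partial_z,\,\partial_t)$ on $\mathbb R^3$. For $p=2$, the function $e^{-t-x^2/2}\sin z$ is a solution of the kind underlying the example of Baouendi and Goulaouic [2]. We construct a nonlinear analogue.

**Lemma 5.** *Let $p\neq2$. There is a function $V(x,z,t)$, $p$-harmonic with respect to $Y$ in $\{t>0\}$, such that for some $c,C>0$:*

1. *$|V|\le e^{-c(t+x^2)}$.*
2. *$|YV|\le Ce^{-c(t+x^2)}$ for $|x|\ge1$ and $t\ge1$.*
3. *For $1\le|x|\le2$ and $t\ge1$,*
$$|YV|\ge ce^{-Ct}\ \text{ if }p>2,\qquad |YV|\ge ce^{-Ct}|\sin z|^{1/(p-1)}\ \text{ if }p<2.$$

*Proof.* **Barriers.** Let $S=\{x\in\mathbb R,\ 0<z<\pi,\ t>0\}$. On $S$ consider $e^\Phi$, where
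$$\Phi=-\mu(t+x^2)+\beta\log\sin z,\qquad \mu>0,\ \beta\geq1.$$
Then $Y\Phi=(-2\mu x,\ \beta x\cot z,\ -\mu)\ne0$. Put $\mathbf n=Y\Phi/|Y\Phi|$ and $R=\mu^2(1+4x^2)$. The only nonzero second derivatives are
$$Y_1Y_1\Phi=-2\mu,\qquad Y_1Y_2\Phi=\beta\cot z,\qquad Y_2Y_2\Phi=-\beta x^2(1+\cot^2z).$$
Using $\mathbf n_1\mathbf n_2\,\beta\cot z=-2\mu\mathbf n_2^2$, we find $\Delta_pe^\Phi=e^{(p-1)\Phi}|Y\Phi|^{p-2}\mathcal N$, where
$$
\begin{aligned}
\mathcal N={}&(p-1)(R+\beta^2x^2\cot^2z)-2\mu\big[1+(p-2)(\mathbf n_1^2+\mathbf n_2^2)\big]\\
&-\beta x^2(1+\cot^2z)\big[1+(p-2)\mathbf n_2^2\big].
\end{aligned}
$$
Both square brackets lie between $q-1$ and $r-1$.

For $\beta=1$, the terms containing $\cot^2z$ add up to
$$(p-2)(1-\mathbf n_2^2)x^2\cot^2z=(p-2)R\,\mathbf n_2^2.$$
Hence $\mathcal N\le2pR-(q-1)(2\mu+x^2)$. This is nonpositive for $\mu=\mu_0:=(q-1)/(8p)$.

For $\beta=\beta_1:=(r-1)/(p-1)\geq 1$, the terms containing $\cot^2z$ have nonnegative sum. Hence $\mathcal N\ge(p-1)R-(r-1)(2\mu+\beta_1x^2)$. This is nonnegative for a large $\mu=\mu_1\ge\mu_0$.

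Thus
$$\underline V=e^{-\mu_1(t+x^2)}\sin^{\beta_1}z\ \le\ \overline V=e^{-\mu_0(t+x^2)}\sin z$$
are a subsolution and a supersolution, both in $W^{1,p}_Y(S)$.

**Existence and monotonicity.** Let $W_0(S)$ be the closure of $C_c^\infty(S)$ in $W^{1,p}_Y(S)$. On this space $\|\varphi\|_p\le C\|Y\varphi\|_p$: integrate in $z$ where $|x|\ge1$, and then in $x$ to cover $|x|<1$. Hence $\int_S|YV|^p$ has a minimizer $V\in\overline V+W_0(S)$, which is $p$-harmonic.

If $f,g\in W^{1,p}_Y(S)$ are a subsolution and a supersolution and $(f-g)_+\in W_0(S)$, then testing with $(f-g)_+$ gives $f\le g$. This yields $V\le\overline V$. It also yields $f\le V$ for every subsolution $f\in W^{1,p}_Y(S)$ with $f\le\overline V$, because then $(f-V)_+\le(\overline V-V)_+\in W_0(S)$.

Apply this to $f=\underline V$ and to $f=e^{\mu_0h}V(x,z,t+h)$ with $h>0$. We get
$$\underline V\le V\le\overline V,\qquad-\partial_tV\ge\mu_0V\quad\text{in }S.\tag{4.7}$$

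Extend $V$ to be odd and $2\pi$-periodic in $z$. The extension lies in $W^{1,p}_{Y,\mathrm{loc}}$ because $V-\overline V\in W_0(S)$. It is a weak solution across each plane $z\in\pi\mathbb Z$. Indeed, the even part of a test function contributes zero by symmetry, and the odd part is an admissible test function on each side. Property 1 follows from (4.7).

**Gradient bounds.** Near a point $(x_0,z_0,t_0)$ with $|x_0|\ge1$ and $t_0\ge1$, put $z=z_0+x_0\zeta$. The fields become $\partial_x$, $(x/x_0)\partial_\zeta$, $\partial_t$. On the cube $|x-x_0|,|\zeta|,|t-t_0|<\frac12$, the equation is
$$\operatorname{div}\big((\mathsf g\nabla V\cdot\nabla V)^{(p-2)/2}\,\mathsf g\nabla V\big)=0,\qquad \mathsf g=\operatorname{diag}(1,x^2/x_0^2,1).$$
The matrix $\mathsf g$ is smooth and positive definite, uniformly in the base point. The interior estimates of DiBenedetto [10] and Tolksdorf [18], together with homogeneity, bound the $C^{1,\alpha}$ norm of $V$ on the half cube by $C\sup|V|$, the supremum being taken over the cube. This gives property 2, after decreasing $c$.

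Now let $1\le|x|\le2$ and $t\ge1$, and put $\varepsilon=e^{-\mu_1(t+4)}$. By (4.7),
$$|YV|\ge\mu_0|V|\ge\mu_0\varepsilon|\sin z|^{\beta_1}.$$
For $p<2$ this is property 3.

For $p>2$ we have $\beta_1=1$, so $|\partial_zV|\ge\varepsilon$ when $z\in\pi\mathbb Z$. By the $C^{1,\alpha}$ bound, $|YV|\ge\varepsilon/2$ when $\operatorname{dist}(z,\pi\mathbb Z)\le c\varepsilon^{1/\alpha}$. Elsewhere the last display gives $|YV|\ge c\varepsilon^{1+1/\alpha}$. ∎

### 4.3 Assembling the layers

Define
$$V_k(x,y,z,t)=V(\xi,\zeta,\tau),\qquad \xi=k^6(x-\tfrac1k),\quad\zeta=k^{12}(z-\tfrac yk),\quad\tau=k^6t .$$
In the coordinates $(\xi,y,\zeta,\tau)$,
$$X_1=k^6\partial_\xi,\qquad X_2=\partial_y+k^6\xi\partial_\zeta,\qquad X_3=k^6\partial_\tau .$$
Thus $XV_k=k^6YV$. Integrating test functions in $y$ shows that $V_k$ is $p$-harmonic with respect to $X$ in $\{t>0\}$.

Fix $\chi\in C_c^\infty(-\frac14,\frac14)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac18,\frac18]$. Put
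$$\chi_k(x)=\chi\big(k^2(x-\tfrac1k)\big),\qquad v=\sum_{k\ge k_0}\chi_kV_k .$$
Below, $k_0$ is large and all constants are independent of it. The supports of the $\chi_k$ are disjoint and miss every $\mathcal G_j$ with $j\ge k_0$.

By Lemma 5, $|v|\le1$. Caccioppoli's inequality with a fixed cutoff supported in $\{t>\frac12\}$ gives $\|XV_k\|_{L^p(D)}\le Ce^{-ck^6}$. Hence the series converges in $W^{1,p}_X(D)$, and $\|Xv\|_p\le C$. Clearly $v=0$ for $x\le0$.

Define
$$E_k=\mathcal A\big(X(\chi_kV_k)\big)-\chi_k\mathcal A(XV_k)+\Big(0,\,0,\,\int_1^t\mathcal A(XV_k)\cdot X\chi_k\,dt'\Big),\qquad E=\sum_{k\ge k_0}E_k .$$
For $\varphi\in C_c^\infty(D)$ we have $\int\mathcal A(XV_k)\cdot X(\chi_k\varphi)=0$. Integrating by parts in $t$ and summing over $k$ gives
$$\int_D\mathcal A(Xv)\cdot X\varphi=\int_DE\cdot X\varphi .\tag{4.8}$$
The field $E_k$ is supported where $\frac18\le k^2|x-\frac1k|\le\frac14$. There $|\xi|\ge k^4/8$, so properties 1 and 2 of Lemma 5 give
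$$|E_k|\le e^{-ck^8}.\tag{4.9}$$

For $0\le\sigma\le\sigma_0:=e^{-k_0^8}$, let $u_\sigma$ minimize $\int_D|Xu|^p$ over $v+\sigma\psi+W_0$. Then $u_\sigma$ is $p$-harmonic and $\|Xu_\sigma\|_p\le C$. By weak comparison, $|u_\sigma|\le2$ and $u_\sigma$ is nondecreasing in $\sigma$. These functions are pairwise distinct because
$$\int_DX_1(u_\sigma-v)=\sigma\int_D\psi'=\sigma/2 .$$

Finally, set
$$w=u_\sigma-v,\qquad a=|Xv|,\qquad F=\mathcal A(Xu_\sigma)-\mathcal A(Xv).$$
Then (2.2) holds. Hypothesis 1 of Proposition 4 follows from (4.8), hypothesis 2 from the bounds just stated, and hypothesis 3 from (4.9).

For hypothesis 4, note that $v$ and $E$ vanish on $\mathcal G_k$. On $\mathcal C_k^\pm$ we have $v=V_k$, $E=0$, $1<|\xi|<2$ and $k^6<\tau<2k^6$. Property 2 of Lemma 5 gives $a\le1$, and property 3 gives the remaining bound. When $p<2$ we also use
$$\int_0^1\big|\sin\big(k^{12}(z-y/k)\big)\big|^{-1/2}dz\le C .$$

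All the hypotheses hold with a constant $K$ independent of $k_0$. For large $k_0$, Proposition 4 gives $u_\sigma=v=0$ in $D\cap\{x\le0\}$. This proves Theorem 2. ∎
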